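\documentclass[a4paper,UKenglish,cleveref,autoref,thm-restate]{lipics-v2021}

\pdfoutput=1
\hideLIPIcs
\nolinenumbers

\usepackage{xspace}
\usepackage{tikz}

\newcommand{\prob}{$P\mid r_j, p_j = p \mid\sum U_j$\xspace}

\title{A Simpler Hardness Proof for Minimizing the Number of Tardy Jobs with Uniform Processing Times}
\author{Claude}{}{}{}{}
\date{Autonomous unpublished manuscript}
\titlerunning{A Simpler Hardness Proof for Tardy Jobs with Uniform Processing Times}
\authorrunning{Claude}
\Copyright{Claude}
\ccsdesc[500]{Theory of computation~Parameterized complexity and exact algorithms}
\keywords{Scheduling, equal processing times, tardy jobs, NP-hardness, W[2]-hardness}

\begin{document}

\maketitle

\begin{abstract}
In this work, we revisit the computational complexity of \prob. The problem asks to schedule jobs of one common length, each with a release date and a due date, on $m$ identical machines so that as few jobs as possible finish late. Heeger and Molter~[STACS, 2025] proved that it is NP-hard and W[2]-hard with respect to~$m$. In their reduction from \textsc{Hitting Set}, a machine can cheat by idling. They therefore repeat the whole construction many times and show that in one of the copies no machine cheats.

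Our main contribution is a proof of the same theorem that needs no repetition. We take a single copy and add one family of jobs with nested time windows. Counting the jobs that start in these windows shows that no machine can cheat at all. The resulting instances are smaller by up to a factor of the size of the universe. As a by-product, for every fixed $m\ge 2$ and $\varepsilon>0$, the problem with $N$ jobs cannot be solved in $O(N^{m-\varepsilon})$ time unless the Strong Exponential Time Hypothesis fails.
\end{abstract}

\section{Introduction}\label{sec:intro}

Meeting as many due dates as possible is among the oldest objectives in machine scheduling. With release dates or with several machines, the problem is NP-hard because jobs of different lengths can encode packing problems. If all jobs have the same length, then this source of hardness disappears, and several natural questions become tractable.
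\begin{itemize}
  \item Whether \emph{all} jobs can meet their due dates can be decided in polynomial time for any number of machines, as shown by Simons~\cite{Simons83}.
  \item The (weighted) number of tardy jobs can be minimized in polynomial time for every fixed number of machines, as shown by Baptiste et al.~\cite{Baptiste00,BBKT04}.
\end{itemize}

\subparagraph{Problem Setting and Motivation.}
We consider the common generalization in the unweighted setting: the number of machines is part of the input, and the number of tardy jobs is to be minimized. This problem is denoted by \prob and is defined in \cref{sec:prelims}. Kravchenko and Werner~\cite{KW11} and Sgall~\cite{Sgall12} asked for its complexity, and Mnich and van Bevern~\cite{MvB18} asked whether it is fixed-parameter tractable with respect to the number of machines. Heeger and Molter~\cite{HM25} settled both questions with one reduction from \textsc{Hitting Set}. To the best of our knowledge, theirs is the only proof so far.

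Their idea is to let each of $k$ machines store one of $n$ elements as its \emph{offset}, that is, the residue of its starting times modulo the processing time. A gadget for each set then tests whether some stored element belongs to the set. The difficulty is that a machine can change its offset between two tests by idling. Heeger and Molter tolerate such changes. They concatenate $k(n-1)+1$ copies of the construction, prove that the offsets of every machine form a bounded monotone sequence, and use the pigeonhole principle to find a copy in which all $k$ sequences are constant.

\subparagraph{Our Contribution.}
We give a simpler, self-contained proof of their main theorem.
\begin{itemize}
  \item \prob is NP-hard, and it is W[2]-hard with the number of machines as the parameter.
\end{itemize}
The encoding by offsets and the gadget for a single set are taken from Heeger and Molter~\cite{HM25}. What is new is a family of \emph{selection jobs} that makes a change of offset between tests impossible. This one family replaces the copies, the monotone sequences, and the pigeonhole argument. Every set is tested once, and the hitting set consists of the times at which the machines start working.

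For an instance with $n$ elements and sets $A_1,\ldots,A_h$, the earlier reduction creates $(k(n-1)+1)\cdot L$ jobs, where $L=(k-1)h+\sum_j|A_j|$. Ours creates $kn+L$ jobs. This saving yields the following lower bound, where $N$ is the number of jobs.
\begin{itemize}
  \item For fixed $m\ge 2$ and $\varepsilon>0$, \prob on $m$ machines has no $O(N^{m-\varepsilon})$-time algorithm, assuming the Strong Exponential Time Hypothesis (SETH).
\end{itemize}

\subparagraph{Related Work.}
Besides their hardness result, Heeger and Molter~\cite{HM25} give parameterized algorithms for the weighted problem, for instance with respect to the number of release dates. Chrobak et al.~\cite{CDJKK06} study the case of one machine, and Kravchenko and Werner~\cite{KW11} survey scheduling with equal processing times. For approximation algorithms that maximize the number of early jobs of arbitrary lengths, we refer to Cherniavskii et al.~\cite{CKKMOS26}. Comparing the length of a time window with the number of jobs confined to it, as we do, is a standard tool in scheduling with deadlines.

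\section{Preliminaries}\label{sec:prelims}

\subparagraph{Scheduling.}
An instance of \prob consists of a number $m$ of machines, a positive integer $p$, and $N$ jobs, each with a nonnegative integer \emph{release date} and \emph{due date}. A \emph{feasible schedule} gives each job a machine and an integer starting time, not before its release date, such that starting times on the same machine differ by at least~$p$.\footnote{Allowing real starting times changes nothing: rounding all of them down preserves feasibility and makes no job finish later.} A job that starts at time $t$ is \emph{early} if $t+p$ is at most its due date, and \emph{tardy} otherwise. The decision version asks for a feasible schedule with at least a given number of early jobs. Tardy jobs can always be appended at the end of a schedule, so we only speak about the early ones.

We write $[a,b)$ for $\{a,a+1,\ldots,b-1\}$ and call $b-a$ its \emph{length}. A job has \emph{window} $[a,b)$ if its release date is $a$ and its due date is $b-1+p$. Thus, the window of a job is the set of \emph{starting times} at which it is released and early. Since the starting times on a machine are at least $p$ apart, we have the following.

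\begin{observation}\label{obs:capacity}
For every integer $c\ge 0$, a machine starts at most $c$ jobs in any interval of length $cp$.
\end{observation}

\subparagraph{Parameterized Complexity.}
We use standard terminology~\cite{Cyg15,DF99}. To prove W[2]-hardness, it suffices to give a polynomial-time many-one reduction from a W[2]-hard problem that preserves the value of the parameter. SETH~\cite{IP01} implies that there is no $\delta>0$ such that satisfiability of CNF formulas $\varphi$ with $v$ variables can be decided in $2^{(1-\delta)v}\cdot|\varphi|^{O(1)}$ time.

\section{Hardness of \boldmath\prob}\label{sec:hardness}

This section contains our proof of the following theorem.

\begin{theorem}[Heeger and Molter~\cite{HM25}]\label{thm:main}
\prob is NP-hard, and it is W[2]-hard when the parameter is the number $m$ of machines.
\end{theorem}

The only external fact we use is that the following problem is NP-hard~\cite{Karp72} and W[2]-hard with respect to $k$~\cite{DF99}.

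\begin{center}
\begin{minipage}{0.96\linewidth}
\textsc{Hitting Set}
\begin{description}
  \item[Input:] A universe $U=\{0,\ldots,n-1\}$, sets $A_1,\ldots,A_h\subseteq U$, and an integer $k$.
  \item[Question:] Is there a set of at most $k$ elements of $U$ that intersects every $A_j$?
\end{description}
\end{minipage}
\end{center}

Let $I$ be an instance of \textsc{Hitting Set}. Excluding trivial cases, we assume $h\ge1$ and $1\le k\le n$.

The idea is that a machine selects the element $x$ by starting jobs at the times $x,\ x+p,\ x+2p,\ldots$ To rule out idling, we use one window for each $x$. It opens at time $x+1$, and its length is a multiple of~$p$. These windows are nested, and we supply enough jobs that every machine must fill every one of them to capacity. A machine that starts its first job at time $x$ just misses the window that opens at $x+1$. It is then busy for the first $p-1$ time units of that window, and has no time left to lose.

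Formally, we construct an instance $I'$ of \prob with $k$ machines and processing time $p=n$. For $i\in\{0,\ldots,n\}$, let
\[
  c_i=h+n-i \qquad\text{and}\qquad W_i=[\,i,\ i+c_i\,p\,).
\]
When $i$ grows by one, the left end of $W_i$ grows by one and the right end drops by $p-1$. Hence
\begin{equation}\label{eq:nested}
  W_0\supseteq W_1\supseteq\dots\supseteq W_n=[\,p,\ (h+1)p\,).
\end{equation}
We create the following jobs (see also \cref{tab:jobs,fig:example}).
\begin{itemize}
  \item For each $j\in\{1,\ldots,h\}$, the \emph{jobs of $A_j$}: one \emph{element job} $J_{j,u}$ with window $\{jp+u\}$ for every $u\in A_j$, and $k-1$ \emph{dummy jobs} $D_j$ with window $[jp,(j+1)p)$.
  \item For each $u\in U$, $k$ \emph{selection jobs} $S_u$ with window $W_u$.
\end{itemize}
This completes the construction. All jobs of $A_j$ have their windows inside $[jp,(j+1)p)\subseteq W_n$.

\begin{table}[t]
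\centering
$\begin{array}{c|c|c|c}
  \text{job} & \text{release date} & \text{due date} & \text{copies}\\
  \hline\rule{0pt}{2.6ex}
  J_{j,u} & jp+u & (j+1)p+u & 1\\
  D_j & jp & (j+2)p-1 & k-1\\
  S_u & u & u+(c_u+1)p-1 & k
\end{array}$
\smallskip
\caption{The jobs of $I'$, described by their dates instead of their windows.}
\label{tab:jobs}
\end{table}

\begin{figure}[t]
\centering
\begin{tikzpicture}[x=0.62cm,y=0.62cm,font=\small]
  \foreach \i/\a/\b/\y in {0/0/15/4.2, 1/1/13/4.9, 2/2/11/5.6, 3/3/9/6.3}{
    \draw[thick,|-|] (\a,\y)--(\b,\y);
    \node[left] at (\a,\y) {$W_{\i}$};
  }
  \foreach \x/\y in {0/2.7, 1/1.5, 2/0.3}{
    \node[left] at (-0.2,\y+0.45) {$x=\x$};
  }
  \foreach \t/\y/\lab in {0/2.7/0, 9/2.7/2, 12/2.7/1,
                          1/1.5/1, 10/1.5/2, 13/1.5/0,
                          2/0.3/2, 11/0.3/1, 14/0.3/0}{
    \draw (\t,\y) rectangle (\t+3,\y+0.9);
    \node at (\t+1.5,\y+0.45) {$S_{\lab}$};
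  }
  \foreach \t/\y/\lab in {3/2.7/1, 6/2.7/2, 4/1.5/1, 7/1.5/2, 5/0.3/1, 8/0.3/2}{
    \draw[fill=black!12] (\t,\y) rectangle (\t+3,\y+0.9);
    \node at (\t+1.5,\y+0.45) {job of $A_{\lab}$};
  }
  \draw[->] (0,0)--(17.5,0);
  \foreach \t in {0,3,6,9,12,15}{
    \draw (\t,0)--(\t,-0.15) node[below] {$\t$};
  }
\end{tikzpicture}
\caption{The windows for $n=p=3$ and $h=2$, and the schedule of a machine that selects $x$. In each row, exactly $c_i=5-i$ jobs start in the half-open interval $W_i$.}
\label{fig:example}
\end{figure}

\begin{observation}\label{obs:size}
The instance $I'$ has $k$ machines and $kn+(k-1)h+\sum_j|A_j|$ jobs, all its dates are less than $n(h+n+1)$, and it can be built in polynomial time.
\end{observation}

We claim that $I$ is a yes-instance if and only if $k(h+n)$ jobs of $I'$ can be early. We first turn a hitting set into a schedule.

\begin{lemma}\label{lem:forward}
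If $I$ is a yes-instance, then $I'$ has a feasible schedule with $k(h+n)$ early jobs.
\end{lemma}

\begin{proof}
Let $\{x_1,\ldots,x_k\}$ be a hitting set, listed with repetitions if necessary. For each $j$, pick one machine $q$ with $x_q\in A_j$ and give it the job $J_{j,x_q}$. Give each of the other $k-1$ machines a dummy job $D_j$. Moreover, give each machine one copy of every selection job. Now each machine has $h+n$ jobs. Machine $q$ processes them without gaps from time $x=x_q$ on: first $S_x$, then its jobs of $A_1,\ldots,A_h$, and then its remaining selection jobs by decreasing index.

We check that every job starts in its window. The job $S_x$ starts at $x\in W_x$, and the job of $A_j$ starts at $jp+x$, which lies in the windows of both $J_{j,x}$ and $D_j$. A job $S_u$ with $u\ne x$ starts at time at least $p>u$. It is preceded by the $h$ jobs of the sets and by the jobs $S_v$ with $v>u$ or $v=x$. These are $c_u$ jobs if $x<u$, and $c_u-1$ jobs if $x>u$. So $S_u$ starts at $x+c_up$ in the first case and at $(x-p)+c_up$ in the second. Both times are less than $u+c_up$.
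\end{proof}

We now turn a schedule into a hitting set.

\begin{lemma}\label{lem:backward}
If $I'$ has a feasible schedule with at least $k(h+n)$ early jobs, then $I$ is a yes-instance.
\end{lemma}

\begin{proof}
Discard the tardy jobs. By \cref{obs:capacity}, at most $k$ jobs of each set $A_j$ are early. As there are only $kn$ selection jobs, all of them are early, and so are exactly $k$ jobs of each $A_j$. By~\eqref{eq:nested}, at least $kh+k(n-i)=kc_i$ jobs start in $W_i$, namely the early jobs of the sets and the jobs $S_u$ with $u\ge i$. Since $W_i$ has length $c_ip$, \cref{obs:capacity} gives:
\begin{equation}\label{eq:full}
  \text{for every $i\in\{0,\ldots,n\}$, every machine starts exactly $c_i$ jobs in $W_i$.}
\end{equation}

Consider a machine whose first job starts at time $x$. It starts $c_0$ jobs in $W_0=[0,c_0p)$, so $x+(c_0-1)p<c_0p$, which means $x\in U$. Now apply~\eqref{eq:full} with $i=x+1$, and write $c=c_{x+1}\ge h$. The machine starts $c$ further jobs in $W_{x+1}$, at times
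\[
  x<t_1<\dots<t_c\le x+cp .
\]
The $c$ gaps in the sequence $x,t_1,\ldots,t_c$ are each at least $p$ and add up to at most $cp$. Hence $t_j=jp+x$ for all $j$. In particular, for $1\le j\le h$, the only job that this machine starts in $[jp,(j+1)p)$ starts at $jp+x$.

Let $X\subseteq U$ be the set of the first starting times of the $k$ machines. Among the $k$ early jobs of a set $A_j$, at most $k-1$ are dummy jobs, so one is an element job $J_{j,u}$ with $u\in A_j$. It starts at $jp+u$, so its machine has first starting time $u$. Thus $u\in X\cap A_j$, and $X$ is a hitting set of size at most $k$.
\end{proof}

The theorem follows by combining the two directions.

\begin{proof}[Proof of \cref{thm:main}]
By \cref{obs:size,lem:forward,lem:backward}, mapping $I$ to $I'$ with the threshold $k(h+n)$ is a polynomial-time reduction from \textsc{Hitting Set} to \prob with $m=k$. It transfers both NP-hardness and W[2]-hardness. All numbers in $I'$ are polynomially bounded, so the NP-hardness holds in the strong sense.
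\end{proof}

\section{Running Time Lower Bound for \boldmath\prob}\label{sec:seth}

In this section, we record a consequence of the small size of $I'$. It combines our reduction with the variable-splitting technique that P\u{a}tra\c{s}cu and Williams~\cite{PW10} used for \textsc{Dominating Set}.

\begin{corollary}\label{cor:seth}
Let $m\ge2$ and $\varepsilon>0$ be fixed. If \prob with $m$ machines and $N$ jobs can be solved in $O(N^{m-\varepsilon})$ time, then SETH fails.
\end{corollary}

\begin{proof}
We may assume $\varepsilon\le1$. Given a CNF formula $\varphi$ with $v\ge m$ variables, split the variables into $m$ nonempty groups of size at most $\lceil v/m\rceil$. Let $U$ consist of all truth assignments to a single group, so $n=O(2^{v/m})$. For each group, form the set of its assignments. For each clause, form the set of those members of $U$ that make one of its literals true. A hitting set of size at most $k=m$ contains exactly one assignment per group, so it exists if and only if $\varphi$ is satisfiable.

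By \cref{obs:size}, the instance $I'$ has $N=O(2^{v/m}\cdot|\varphi|)$ jobs. It can be written down in $2^{v/m}\cdot|\varphi|^{O(1)}$ time. Since $1/m\le 1-\varepsilon/m$, the assumed algorithm and \cref{lem:forward,lem:backward} decide satisfiability of $\varphi$ in $2^{(1-\varepsilon/m)v}\cdot|\varphi|^{O(1)}$ total time.
\end{proof}

On the same \textsc{Hitting Set} instances, the reduction with repeated copies creates $\Omega(n^2)$ jobs, so it yields only the exponent $m/2$ in place of $m$.

\section{Conclusion and Future Work}

In this work, we showed that the hardness of \prob can be proved with a single test for each set of a \textsc{Hitting Set} instance. Nested windows that are filled to capacity keep every machine at its initial offset throughout the tests, so no repetition is needed. We close with two questions.
\begin{itemize}
  \item What is the best possible exponent for a fixed number $m$ of machines? The algorithm of Baptiste et al.~\cite{Baptiste00,BBKT04}, as analyzed in~\cite{HM25}, takes $O(N^{6m+1})$ time, while \cref{cor:seth} excludes exponents below $m$ under SETH.
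  \item Is the problem fixed-parameter tractable with respect to $p$? This was asked for the weighted version by Heeger and Molter~\cite{HM25}. Our reduction, like theirs, uses a processing time that grows with the universe and so does not answer it.
\end{itemize}

\begin{thebibliography}{99}

\bibitem{Baptiste00}
Philippe Baptiste.
Scheduling equal-length jobs on identical parallel machines.
\emph{Discrete Applied Mathematics}, 103:21--32, 2000.

\bibitem{BBKT04}
Philippe Baptiste, Peter Brucker, Sigrid Knust, and Vadim~G. Timkovsky.
Ten notes on equal-processing-time scheduling.
\emph{4OR}, 2:111--127, 2004.

\bibitem{CKKMOS26}
Mikhail Cherniavskii, Mikhail Koshelev, Andrey Kupavskii, Stanislav Moiseev, Fedor Ozhegov, and Alexander Shekhovtsov.
A $(12/11+\varepsilon)$-approximation for nonpreemptive throughput maximization.
arXiv:2611.24201, 2026.

\bibitem{CDJKK06}
Marek Chrobak, Christoph D\"urr, Wojciech Jawor, {\L}ukasz Kowalik, and Maciej Kurowski.
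A note on scheduling equal-length jobs to maximize throughput.
\emph{Journal of Scheduling}, 9:71--73, 2006.

\bibitem{Cyg15}
Marek Cygan, Fedor~V. Fomin, {\L}ukasz Kowalik, Daniel Lokshtanov, D\'aniel Marx, Marcin Pilipczuk, Micha{\l} Pilipczuk, and Saket Saurabh.
\emph{Parameterized Algorithms}.
Springer, 2015.

\bibitem{DF99}
Rodney~G. Downey and Michael~R. Fellows.
\emph{Parameterized Complexity}.
Springer, 1999.

\bibitem{HM25}
Klaus Heeger and Hendrik Molter.
Minimizing the number of tardy jobs with uniform processing times on parallel machines.
In \emph{Proceedings of STACS 2025}, volume 327 of \emph{LIPIcs}, article 47, 2025.
arXiv:2404.14208.

\bibitem{IP01}
Russell Impagliazzo and Ramamohan Paturi.
On the complexity of $k$-SAT.
\emph{Journal of Computer and System Sciences}, 62:367--375, 2001.

\bibitem{Karp72}
Richard~M. Karp.
Reducibility among combinatorial problems.
In \emph{Complexity of Computer Computations}, pages 85--103. Plenum Press, 1972.

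\bibitem{KW11}
Svetlana~A. Kravchenko and Frank Werner.
Parallel machine problems with equal processing times: a survey.
\emph{Journal of Scheduling}, 14:435--444, 2011.

\bibitem{MvB18}
Matthias Mnich and Ren\'e van Bevern.
Parameterized complexity of machine scheduling: 15 open problems.
\emph{Computers \& Operations Research}, 100:254--261, 2018.

\bibitem{PW10}
Mihai P\u{a}tra\c{s}cu and Ryan Williams.
On the possibility of faster SAT algorithms.
In \emph{Proceedings of SODA 2010}, pages 1065--1075, 2010.

\bibitem{Sgall12}
Ji\v{r}\'{\i} Sgall.
Open problems in throughput scheduling.
In \emph{Proceedings of ESA 2012}, pages 2--11, 2012.

\bibitem{Simons83}
Barbara Simons.
Multiprocessor scheduling of unit-time jobs with arbitrary release times and deadlines.
\emph{SIAM Journal on Computing}, 12:294--299, 1983.

\end{thebibliography}

\end{document}
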